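\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}

\title{Dehn twists and the splitting problem for the mapping class groups of $\#_r(S^p \times S^p)$, $p = 3, 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_r = \#_r(S^p \times S^p)$ with $p = 3$ or $7$. Crowley proved that $\pi_0{\rm Diff}(M_r)/\Theta_{2p+1}$ and $\mathcal{E}(M_r)$ split over the symplectic group exactly when $r = 1$. We give a short proof which uses no stable framings, surgery theory or group cohomology. Both directions follow from one commutator, that of a Dehn twist with an involution, which we compute in the quaternions or octonions.
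\end{abstract}

\section{Introduction}

Fix $p \in \{3, 7\}$ and $r \geq 1$, and put
\[ M_r := \#_r(S^p \times S^p), \qquad H := H_p(M_r; \Z). \]
Let $\phi_r$ be the intersection form on $H$, so that $\Aut(\phi_r) \cong Sp(2r, \Z)$. We study two groups of orientation preserving self-maps of $M_r$. One is the group $\mathcal{E}(M_r)$ of homotopy equivalences up to homotopy. The other is
\[ \Aut(M_r) := \pi_0{\rm Diff}(M_r)/\Theta_{2p+1}, \]
the group of diffeomorphisms up to isotopy and up to diffeomorphisms supported in a disc. Write $\alpha$ for the action of either group on $H$. Work of Kreck \cite{Kre} and Baues \cite{B} provides a commutative diagram with exact rows
\begin{equation} \label{ext}
\begin{CD}
0 @>>> H @>{i}>> \Aut(M_r) @>{\alpha}>> \Aut(\phi_r) @>>> 1 \\
@. @VVV @VVV @| @. \\
0 @>>> H/cH @>>> \mathcal{E}(M_r) @>{\alpha}>> \Aut(\phi_r) @>>> 1,
\end{CD}
\end{equation}
in which $c = |\pi_{2p}(S^p)|$ is $12$ for $p = 3$ and $120$ for $p = 7$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Cr}.

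\begin{Theorem}[Crowley] \label{main}
Both rows of $(\ref{ext})$ split when $r = 1$. Neither row splits when $r \geq 2$.
\end{Theorem}

The idea is as follows. Either row splits exactly when some lift of $-\Id$ becomes central in $\Aut(M_r)/i(2H)$. We choose an involution $\tau$ inducing $-\Id$, so that the lifts are the classes $i(h)\tau$ with $h \in H$. Such a lift commutes modulo $2H$ with the Dehn twist along a suitably $\tau$-invariant sphere $u$ if and only if $\phi_r(u, h)$ is odd. For $r = 1$ two such twists generate the symplectic group, and both conditions can be met. For $r \geq 2$ there are invariant spheres $u_1$, $u_2$ and $u_1 + u_2$, and the three intersection numbers cannot all be odd. The argument also shows where the obstruction lies.

\begin{Corollary} \label{abelian}
For $r \geq 2$ there is a subgroup $A \cong \Z/2 \times \Z^3$ of $\Aut(\phi_r)$ over which neither row of $(\ref{ext})$ splits.
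\end{Corollary}

\begin{Remark}
The proof in \cite{Cr} builds a $1$-cocycle from a stable framing. It identifies this cocycle modulo $2$ using the quadratic form of a degree one normal map and the change of framing formula from surgery theory. It then studies a connecting homomorphism in group cohomology with the help of the Arf invariant. That route also yields a formula for the extension classes, which we neither use nor reprove. Krannich \cite[Theorem A and Corollary F]{Kra} proved Theorem \ref{main} again while computing mapping class groups for all odd $p \geq 3$. He too uses stable framings, and he completes the cases $p = 3, 7$ after a study of characteristic numbers of bundles over surfaces. The case $r = 1$, $p = 3$ goes back to Fried \cite{F} and Krylov \cite{Kry}; see also Pamuk \cite{P} for the lower row in that case.
\end{Remark}

\begin{Remark}
Several of our ingredients are old. Exploiting the central element $-\Id$ is a standard device, which is applied to cocycles in \cite[\S 2]{Cr}. The twists of Lemma \ref{twist} are the usual high-dimensional Dehn twists, cf.\ \cite{Kre} and \cite[\S 1.1]{Cr}. Quaternion multiplication and conjugation are used in \cite{F, Kry} to construct diffeomorphisms of $S^3 \times S^3$. Our parity condition mirrors the familiar fact that the transvection along a primitive vector $u$ preserves a quadratic refinement $\psi$ exactly when $\psi(u) = 1$. What we add is the direct computation of the commutator in Proposition \ref{comm} and its use on three spheres.
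\end{Remark}

In the remainder of the introduction we state what is needed from \cite{Kre} and \cite{B}. Section \ref{alg} contains two elementary lemmas about group extensions. Section \ref{top} computes the commutator and proves Theorem \ref{main} and Corollary \ref{abelian}.

\subsection{The results of Kreck and Baues}

We quote only the statements which set up $(\ref{ext})$. Let $S\pi_p(SO_p) \cong \Z$ be the image of the stabilisation map $S \colon \pi_p(SO_p) \to \pi_p(SO_{p+1})$. By \cite[Theorem 2]{Kre}, the map $\alpha \colon \Aut(M_r) \to \Aut(\phi_r)$ is onto and there is an isomorphism
\[ \chi \colon \ker(\alpha) \longrightarrow {\rm Hom}(H, S\pi_p(SO_p)) \]
with the following description. Suppose that $[f] \in \ker(\alpha)$ and that $f$ fixes each point of an embedded sphere representing $w \in H$. The normal bundle of this sphere is trivial, so the action of the derivative of $f$ on it gives an element of $\pi_p(SO_p)$. The image of this element under $S$ is $\chi([f])(w)$.

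We fix a generator of $S\pi_p(SO_p)$. The map $i$ in $(\ref{ext})$ is then defined by $\chi(i(h)) = \phi_r(h, -)$. Since the description of $\chi$ is natural under diffeomorphisms,
\begin{equation} \label{conj}
g \, i(h) \, g^{-1} = i(\alpha(g)h) \qquad \text{for all } g \in \Aut(M_r),\ h \in H.
\end{equation}

By \cite[Theorems 7.6 and 10.3]{B}, the lower row of $(\ref{ext})$ is exact and the forgetful map induces reduction modulo $c$ on the kernels. Thus $\mathcal{E}(M_r) \cong \Aut(M_r)/i(cH)$. As $c$ is even, we obtain homomorphisms
\begin{equation} \label{tower}
\Aut(M_r) \longrightarrow \mathcal{E}(M_r) \longrightarrow \Aut(M_r)/i(2H),
\end{equation}
both compatible with the maps to $\Aut(\phi_r)$.

\section{Group extensions and lifts of $-\Id$} \label{alg}

Put $G := \Aut(M_r)$ and $\bar G := G/i(2H)$. We write $\equiv$ for equality in $\bar G$, and $[a, b] = aba^{-1}b^{-1}$. A \emph{lift} of an element of $\Aut(\phi_r)$ is a preimage under $\alpha$. By $(\ref{conj})$, every lift of $-\Id$ commutes in $\bar G$ with all of $i(H)$.

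\begin{Lemma} \label{criterion}
Each row of $(\ref{ext})$ splits if and only if some lift $z \in G$ of $-\Id$ becomes central in $\bar G$.
\end{Lemma}

\begin{proof}
By $(\ref{tower})$, a splitting of either row gives a splitting $\sigma$ of $\bar G \to \Aut(\phi_r)$. The element $\sigma(-\Id)$ commutes with the image of $\sigma$ and with the image of $i(H)$. These generate $\bar G$, so $\sigma(-\Id)$ is central.

Conversely, suppose that $z$ becomes central in $\bar G$, and let $Z$ be its centraliser in $G$. Formula $(\ref{conj})$ gives
\[ i(h) \, z \, i(h)^{-1} = i(2h) \, z. \]
As $H$ is torsion free, it follows that $Z \cap i(H) = 1$. For any $g \in G$ we have $gzg^{-1} = i(2h)z$ for some $h \in H$, and then $i(h)^{-1}g \in Z$. Hence $\alpha$ maps $Z$ isomorphically onto $\Aut(\phi_r)$. This splits the upper row, and therefore also the lower one.
\end{proof}

For a primitive vector $u \in H$, let $t_u$ be the transvection $w \mapsto w + \phi_r(u, w)u$.

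\begin{Lemma} \label{parity}
Let $\tau$ be a lift of $-\Id$ and let $T$ be a lift of $t_u^{\pm 1}$ with $[T, \tau] \equiv i(u)$. Then $i(h)\tau$ commutes with $T$ in $\bar G$ if and only if $\phi_r(u, h)$ is odd.
\end{Lemma}

\begin{proof}
By $(\ref{conj})$,
\[ [T, i(h)\tau] = \bigl(T \, i(h) \, T^{-1}\bigr) \, [T, \tau] \, i(-h) \equiv i\bigl((\phi_r(u, h) + 1)u\bigr), \]
and $u \notin 2H$.
\end{proof}

\section{Dehn twists and involutions of $M_r$} \label{top}

Let $\K = \mathbb{R}^{p+1}$ denote the quaternions or the octonions, with unit sphere $S^p$. We never use associativity. We regard $SO_p$ as the stabiliser of $1 \in \K$ in $SO_{p+1}$. Conjugation $x \mapsto \bar x$ reverses the orientations of $\K$ and $S^p$, because $p$ is odd. A map on $D^p$ which is constant near $\partial D^p$ is viewed as a map on the sphere $D^p/\partial D^p$ when we speak of its degree or homotopy class.

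A \emph{tube} is an embedding $U \colon S^p \times D^p \to M_r$ whose \emph{core} $U(S^p \times 0)$ represents a primitive class $u \in H$. Given a smooth map $B \colon D^p \to SO_{p+1}$ equal to $\Id$ near $\partial D^p$, define a diffeomorphism $f_B$ of $M_r$ by
\[ f_B(U(x, y)) := U(B(y)x, y) \]
on the tube and by the identity elsewhere.

\begin{Lemma} \label{twist}
\begin{enumerate}
\item[\rm (i)] If $y \mapsto B(y)1$ has degree one, then $[f_B]$ is a lift of $t_u^{\pm 1}$.
\item[\rm (ii)] If $B$ takes values in $SO_p$ and $S[B] = n \in S\pi_p(SO_p) = \Z$, then $[f_B] = i(\pm nu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\phi_r$ is unimodular, $H$ has a basis $w_1, \dots, w_{2r}$ with $\phi_r(u, w_1) = 1$ and $\phi_r(u, w_j) = 0$ for $j > 1$. The manifold $M_r$ is $(p-1)$-connected and $p \geq 3$. So by the Whitney trick each $w_j$ is represented by an embedded sphere $W_j$ which meets the core transversely in $\phi_r(u, w_j)$ points. After isotopies, $W_1$ meets the tube in the fibre $U(1 \times D^p)$ and the other $W_j$ miss the tube. In particular $f_B$ is the identity near $W_j$ for $j > 1$.

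In case (i), $f_B$ replaces the fibre in $W_1$ by the graph of a map of degree one. This adds $\pm u$ to $w_1$.

In case (ii), $f_B$ fixes $W_1$ pointwise, so $[f_B] \in \ker(\alpha)$. Its derivative acts on the normal bundle of $W_1$ by $B(y)$ at the point $U(1, y)$, and trivially outside the fibre. So $\chi([f_B])$ is $\pm n$ on $w_1$ and $0$ on the other $w_j$. That is, $\chi([f_B]) = \phi_r(\pm nu, -)$.
\end{proof}

Fix a smooth map $k \colon D^p \to S^p$ of degree one which equals $1$ near $\partial D^p$, and let $L(y) \in SO_{p+1}$ be left multiplication by $k(y)$. The \emph{Dehn twist} along $U$ is $T_U := f_L$. By Lemma \ref{twist} (i) it lifts $t_u^{\pm 1}$. From now on we denote a diffeomorphism and its class in $G$ by the same letter.

\begin{Definition}
Let $\tau$ be a diffeomorphism of $M_r$. A tube $U$ is \emph{$\tau$-symmetric} if there is an $R \in O_p$ of determinant $-1$ such that
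\[ \tau(U(x, y)) = U(\bar x, Ry) \qquad \text{for all } (x, y) \in S^p \times D^p. \]
\end{Definition}

\begin{Proposition} \label{comm}
If $U$ is a $\tau$-symmetric tube with core class $u$, then $[T_U, \tau] \equiv i(u)$.
\end{Proposition}

\begin{proof}
The commutator is the identity outside the tube. Inside it we use the coordinates $(x, y)$. Conjugation reverses products, so $\tau$ turns left multiplication into right multiplication:
\[ \tau \, T_U^{-1} \tau^{-1}(x, y) = \tau\bigl(\overline{k(R^{-1}y)} \, \bar x, \, R^{-1}y\bigr) = \bigl(x \, k(R^{-1}y), \, y\bigr). \]
The maps $k \circ R^{-1}$ and $\bar k$ both have degree $-1$, so they are smoothly homotopic through maps equal to $1$ near $\partial D^p$. Therefore $[T_U, \tau]$ is isotopic to $f_B$, where
\[ B(y)x := k(y)\bigl(x \, \overline{k(y)}\bigr). \]
As $B(y)1 = 1$, Lemma \ref{twist} (ii) applies. It remains to see that $S[B]$ is not divisible by $2$ in $S\pi_p(SO_p)$.

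Let $C \in O_{p+1}$ be conjugation, so that $B(y) = L(y) \cdot C L(y) C^{-1}$. The matrix $C \oplus (-1)$ lies in the connected group $SO_{p+2}$, so $[B] = 2[L]$ in $\pi_p(SO)$. If $S[B] = 2S\gamma$ with $\gamma \in \pi_p(SO_p)$, then $\gamma$ and $[L]$ agree in $\pi_p(SO)$, since this group is infinite cyclic \cite{Bo}. The vector bundles over $S^{p+1}$ with clutching functions $\gamma$ and $L$ then have the same Stiefel--Whitney classes. But the first has rank $p$, so its class $w_{p+1}$ vanishes, while the second has Euler number $\pm \deg k = \pm 1$, so its class $w_{p+1}$ does not. This is a contradiction.
\end{proof}

The last paragraph could be replaced by the classical fact that $[B]$ generates $\pi_p(SO_p)$; see \cite{TSY} for $p = 7$. We next supply the symmetric tubes needed for $r \geq 2$.

\begin{Lemma} \label{model}
Let $r \geq 2$. There are an orientation preserving involution $\tau$ of $M_r$ inducing $-\Id$ on $H$, and linearly independent classes $u_1, u_2 \in H$ with $\phi_r(u_1, u_2) = 0$, such that each of $u_1$, $u_2$ and $u_1 + u_2$ is the core class of a $\tau$-symmetric tube.
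\end{Lemma}

\begin{proof}
Consider the following ball with $r$ holes along the real axis:
\[ P := \{ q \in \K \, : \, |q| \leq r + 1, \ |q - j| \geq 1/4 \text{ for } j = 1, \dots, r \}. \]
It is a boundary connected sum of $r$ copies of $S^p \times [0, 1]$. So $P \times D^p \cong \natural_r(S^p \times D^{p+1})$, and we may take $M_r = \partial(P \times D^p)$. Let $R \in O_p$ change the sign of the last coordinate and set
\[ \tau(q, y) := (\bar q, Ry), \]
rounding the corners $\tau$-invariantly. This involution reverses the orientation of both factors, so it preserves that of $M_r$.

Every round sphere in the interior of $P$ with real centre $a$ and radius $\rho$ gives an embedding of $S^p \times D^p$ into $P \times S^{p-1}$, and so into $M_r$. Namely, write $y = (y_1, y') \in \mathbb{R} \times \mathbb{R}^{p-1}$ and for small $\varepsilon > 0$ put
\[ U(x, y) := \Bigl(a + (\rho + \varepsilon y_1)x, \ \bigl(\sqrt{1 - \varepsilon^2|y'|^2}, \, \varepsilon y'\bigr)\Bigr). \]
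It satisfies $\tau(U(x, y)) = U(\bar x, Ry)$. Let $u_j$ be the core class for $a = j$ and $\rho = 1/3$, where $j = 1, \dots, r$. The sphere with $a = 3/2$ and $\rho = 1$ encloses exactly the first two holes, so its core class is $u_1 + u_2$. The $u_j$ map to a basis of $H_p(P \times D^p)$. Hence they are independent, and $u_1$, $u_2$ and $u_1 + u_2$ are primitive.

The cores representing the $u_j$ are disjoint and $\phi_r$ is skew-symmetric, so the $u_j$ span an isotropic subspace of $H \otimes \mathbb{Q}$ of dimension $r$. It lies in the $(-1)$-eigenspace of $\tau_*$. The two eigenspaces of this involution are orthogonal, so $\phi_r$ is nondegenerate on each. The $(-1)$-eigenspace therefore has dimension at least $2r$, which means that $\tau_* = -\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{criterion}, we must show that a lift of $-\Id$ which is central in $\bar G$ exists exactly when $r = 1$.

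Let $r \geq 2$ and take $\tau$, $u_1$ and $u_2$ from Lemma \ref{model}. Every lift of $-\Id$ has the form $i(h)\tau$. If it commutes in $\bar G$ with the Dehn twists along the three tubes, then by Proposition \ref{comm} and Lemma \ref{parity} the integers
\[ \phi_r(u_1, h), \qquad \phi_r(u_2, h), \qquad \phi_r(u_1 + u_2, h) \]
are all odd. This is impossible, as the third is the sum of the first two.

Let $r = 1$. The involution $\tau(a, b) := (\bar a, \bar b)$ of $S^p \times S^p$ preserves the orientation and induces $-\Id$. View $D^p$ as the unit disc in the imaginary part of $\K$. The tubes
\[ U(x, y) := (x, \exp y), \qquad V(x, y) := (\exp y, x) \]
are $\tau$-symmetric with $R = -\Id$, and their core classes $u$ and $v$ form the standard basis of $H$. Both $\phi_1(u, u + v)$ and $\phi_1(v, u + v)$ are odd. So by Proposition \ref{comm} and Lemma \ref{parity}, the lift $z := i(u + v)\tau$ commutes in $\bar G$ with $T_U$ and $T_V$, as well as with $i(H)$. These generate $G$, since $t_u$ and $t_v$ generate $\Aut(\phi_1) = SL_2(\Z)$. Thus $z$ is central in $\bar G$.
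\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
With $u_1$ and $u_2$ as in Lemma \ref{model}, let $A$ be generated by $-\Id$, $t_{u_1}$, $t_{u_2}$ and $t_{u_1 + u_2}$. The three transvections commute because $\phi_r(u_1, u_2) = 0$. They generate a unipotent copy of $\Z^3$ because the tensors $u \otimes u$ for $u = u_1, u_2, u_1 + u_2$ are linearly independent. So $A \cong \Z/2 \times \Z^3$.

By $(\ref{tower})$, a splitting of either row over $A$ would give a lift of $-\Id$ which commutes in $\bar G$ with some lift of each of the three transvections. It also commutes with $i(H)$ in $\bar G$, and hence with the three Dehn twists. The proof of Theorem \ref{main} shows that there is no such lift.
\end{proof}

\begin{thebibliography}{TSY}

\bibitem[B]{B} H.~J.~Baues, \emph{On the group of homotopy equivalences of a manifold}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4737--4773.

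\bibitem[Bo]{Bo} R.~Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. \textbf{70} (1959), 313--337.

\bibitem[Cr]{Cr} D.~J.~Crowley, \emph{On the mapping class groups of $\#_r(S^p \times S^p)$ for $p = 3, 7$}, Math. Z. \textbf{269} (2011), 1189--1199; arXiv:0905.0423.

\bibitem[F]{F} D.~Fried, \emph{Word maps, isotopy and entropy}, Trans. Amer. Math. Soc. \textbf{296} (1986), 851--859.

\bibitem[Kra]{Kra} M.~Krannich, \emph{Mapping class groups of highly connected $(4k+2)$-manifolds}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~81; arXiv:1902.10097.

\bibitem[Kre]{Kre} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. \textbf{763}, Springer, Berlin, 1979, 643--663.

\bibitem[Kry]{Kry} N.~A.~Krylov, \emph{On the Jacobi group and the mapping class group of $S^3 \times S^3$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 99--117.

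\bibitem[P]{P} M.~Pamuk, \emph{Homotopy self-equivalences of manifolds}, preprint (2026), arXiv:2610.02244.

\bibitem[TSY]{TSY} H.~Toda, Y.~Saito and I.~Yokota, \emph{Note on the generator of $\pi_7(SO(n))$}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{30} (1957), 227--230.

\end{thebibliography}

\end{document}
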